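# Exact Horizon, Photon Sphere, and Shadow Structure of the Charged Hayward Black Hole in Dark Matter and String Cloud Environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the charged Hayward black hole surrounded by a cloud of strings (parameter $\alpha$) and perfect fluid dark matter (parameter $\beta$). Ahmed, Al-Badawi and Sakallı found on a numerical grid that increasing $\alpha$ or $\beta$ lowers the photon and scalar barriers and enlarges the shadow. We prove where these trends hold and where they reverse. For all parameters there are at most four horizons and three exterior circular photon orbits, and both numbers are attained. The barriers always fall as $\alpha$ grows. Under explicit conditions that allow any charge, the photon barrier and the shadow change direction at most once for each sign of $\beta$. The turning points solve a polynomial equation and give sharp bounds on the shadow radius. For small Hayward cores, the complex eikonal quasinormal frequency determines $\beta$ uniquely, although the shadow does not. We also find thresholds in $\beta$ above which no stable circular orbit exists.

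**Keywords:** Hayward black hole; perfect fluid dark matter; cloud of strings; photon sphere; quasinormal modes

## 1 Introduction

Gravitational wave detections [1] and horizon-scale images [2] have made the light rings of black holes (BHs) accessible to observation. The peak of the photon potential fixes the shadow radius [3]. Its height and curvature also fix the eikonal quasinormal modes (QNMs) of test fields [4].

Three modifications of the vacuum geometry are widely used. The Hayward mass function [5] introduces a core of size $g$. Perfect fluid dark matter (PFDM) adds a logarithmic term of strength $\beta$ [6]. A cloud of strings (CoS) produces a solid angle deficit $\alpha$ [7]. Ahmed, Al-Badawi and Sakallı [8] combined all three with an electric charge $Q$. They listed configurations with up to two horizons, and concluded from plots and tables that both $\alpha$ and $\beta$ suppress the potential barriers.

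The closest analytic result is due to Jusufi [9]. For $Q=g=\alpha=0$ he solved the photon sphere equation with the Lambert function and located a minimum of the shadow at $\beta=3M/(1+e)$. Similar reversals were seen numerically with rotation [10] and with charge [11]. The ratio $\beta/r=1/e$, which is central below, also appears on the extremal boundary of the rotating solution [12]. For regular cores in PFDM, parameter regions with one or two horizons were mapped in [13].

Monotonicity arguments for a unique photon sphere in other theories appear in [14], and BHs with several photon spheres in [15]. General shadow bounds [16] assume asymptotic flatness and a finite total mass, which fail here. To our knowledge, no global analytic treatment of the combined geometry has been given.

Our main tool is that the PFDM term has the constants $\pm1/e$ as its envelope when $\beta$ varies. This reduces the transcendental problem to two geometries without dark matter. Our objectives are (i) to bound the number of horizons and photon orbits; (ii) to determine how the photon barrier and shadow depend on $\alpha$ and $\beta$; (iii) to decide when stable circular orbits exist; and (iv) to recover $\beta$ from the eikonal spectrum.

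Section 2 treats the horizons. Section 3 treats photon spheres and the shadow, and contains our main statement, Result 4. Section 4 concerns massive particles, Section 5 concerns scalar waves and QNMs, and Section 6 concludes. We set $G=c=1$.

## 2 Geometric Background and Horizon Structure

The line element of [8] is $ds^2=-f\,dt^2+dr^2/f+r^2(d\theta^2+\sin^2\theta\,d\phi^2)$, with

$$f=a-\frac{2My}{r}+\frac{Q^2}{r^2}+\frac{\beta L}{r},\qquad a=1-\alpha,\quad y=\frac{r^3}{r^3+g^3},\quad L=\ln\frac{r}{|\beta|}.\tag{1}$$

Here $M>0$, $g\ge0$ and $0\le\alpha<1$. The PFDM density is $-\beta/(8\pi r^3)$, and we allow both signs of $\beta$. We write $f_0$ for $f$ at $\beta=0$.

As in [8], light follows null geodesics of this metric, and $\beta$ is varied at fixed $M$ with the scale $|\beta|$ inside the logarithm. The turning points found below refer to this standard parametrization.

We call the solution a BH if $f$ has a positive zero. The largest zero $r_h$ is the event horizon, and $f>0$ in the exterior $r>r_h$. We often use the elementary inequality

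$$x(c-\ln x)\le e^{c-1}\qquad(x>0),\tag{2}$$

where equality holds only at $x=e^{c-1}$.

Let $D=r\,d/dr$, so that $Dy=3y(1-y)$. For $F=rf$ we obtain

$$\begin{aligned}DF&=ar-\frac{Q^2}{r}+\beta-6My(1-y),\\ D^2F&=ar+\frac{Q^2}{r}-18My(1-y)(1-2y).\end{aligned}\tag{3}$$

The second derivative does not contain $\beta$, and it is positive for $g=0$. For $g>0$ put $z=r^3/g^3$, so that $y(1-y)(1-2y)=z(1-z)/(1+z)^3$. Then $D^2F$ can vanish only for $z<1$. There the logarithm of this expression has negative second derivative in $\ln r$, while $\ln(ar+Q^2/r)$ is convex in $\ln r$. Hence $D^2F$ has at most two zeros, and by Rolle's theorem $F$ has at most four, counted with multiplicity.

Next we bound the event horizon from below under the *small-core condition*

$$(3-2\alpha)\,g\le1.7\,M.\tag{4}$$

It holds whenever $g\le0.56M$, so it covers every BH tabulated in [8].

In the exterior we have $\beta(1+L)\le r$. For $\beta>0$ this is Eq. (2). For $\beta<0$, the condition $DF(r_h)\ge0$ gives $r_h\ge|\beta|$, so $L\ge0$. Therefore

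$$(r^2f)'=2ar+\beta(1+L)-2My(4-3y)\le H',\qquad H=\left(a+\tfrac12\right)r^2-2Mry.\tag{5}$$

Let $g>0$ and $r_1=(7/2)^{1/3}g$, where $y=7/9$. We have $H'=r(2a+1-2M\varphi)$ with $\varphi=y(4-3y)/r$. Since $rD\varphi=y(18y^2-27y+8)$, the function $\varphi$ first rises and then falls.

Condition (4) gives $(2a+1)r_1<70M/27$, which implies $H'(r_1)<0$ and $H(r_1)<0=H(0)$. Thus $H$ rises and then falls on $[0,r_1]$, with its minimum at $r_1$. If $r_h<r_1$, integrating Eq. (5) would give $r_1^2f(r_1)\le H(r_1)-H(r_h)\le0$. This is impossible in the exterior.

**Result 1.** *There are at most four horizons. Under condition (4), every BH has $y\ge7/9$ for $r\ge r_h$, whatever the values of $Q$ and $\beta$.*

Section 3.2 shows that four horizons do occur.

Two statements in [8] need correction. The rows labelled extremal in its Table 1 have $DF(r_h)>0$ by Eq. (3), so they are not extremal. Also, the Kretschmann scalar is $f''^2+4f'^2/r^2+4(1-f)^2/r^4$, which diverges at the origin unless $\alpha=\beta=Q=0$.

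## 3 Optical Properties: Photon Spheres and Shadow

### 3.1 Effective Potential

The photon potential, its peak, and the shadow radius for a distant static observer are [3, 8]

$$V=\frac{f}{r^2},\qquad \Omega^2=\max_{r>r_h}V,\qquad R_{\rm sh}=\frac{\sqrt a}{\Omega}.\tag{6}$$

We have $DV=-2N/r^3$, where $N=(3F-DF)/2$. Circular photon orbits are the exterior zeros of $N$. Substituting the metric function gives

$$\begin{aligned}N&=ar+\frac{2Q^2}{r}+\frac\beta2(3L-1)-3My^2,\\ DN&=ar+\frac{3\beta}{2}-Z,\qquad Z=\frac{2Q^2}{r}+18My^2(1-y),\\ D^2N&=ar+\frac{2Q^2}{r}-54My^2(1-y)(2-3y).\end{aligned}\tag{7}$$

The identity $D[r^ny^2(1-y)]=r^ny^2(1-y)(6+n-9y)$ shows that

$$Z/r,\quad Z,\quad rZ\quad\text{are nonincreasing for}\quad y\ge\tfrac59,\quad y\ge\tfrac23,\quad y\ge\tfrac79,\quad\text{respectively}.\tag{8}$$

Since $V$ is analytic and rises from zero at the horizon, $N<0$ just outside $r_h$. Also, $N\to+\infty$ at large $r$.

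### 3.2 Photon Sphere

We have $y^2(1-y)(2-3y)=z^2(2-z)/(1+z)^4$, so the argument of Section 2 shows that $N$ has at most four zeros. Either $r_h$ is one of them, or the number of exterior zeros, counted with multiplicity, is odd. In both cases at most three lie in the exterior.

If $y(r_h)\ge2/3$, then $D^2N>0$ throughout the exterior. Hence $N$ has exactly one zero $r_s$ there, and $DN(r_s)>0$.

Now let $\beta\le0$ and $\alpha\le0.56$, with $g$ and $Q$ arbitrary. Let $r_s$ be the first exterior zero of $N$, so that $DN(r_s)\ge0$. Suppose $y(r_s)\le5/9$. Then $18My^2(1-y)\ge\frac83\cdot3My^2$. Eliminating $3My^2$ by $N=0$ and using Eq. (2), we find at $r_s$

$$\frac{DN}{r}\le-\frac{5a}{3}+\frac{4|\beta|}{r}\left(L-\frac{17}{24}\right)\le-\frac{5a}{3}+4e^{-41/24}<0,\tag{9}$$

because $4e^{-41/24}<0.725$ and $5a/3>0.733$. This contradiction shows that $y(r_s)>5/9$.

By Eq. (8), $DN/r$ is then nondecreasing from slightly below $r_s$ onward. It is positive at some points just below $r_s$, since $N$ rises to zero there. Thus $DN>0$ on $[r_s,\infty)$, and $r_s$ is the only exterior zero.

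To see that the upper bounds are attained, take $Q=0$, $g>0$ and $|\beta|$ small. If $\beta>0$, then $f(\beta/e)<a-e<0$. If $\beta<0$ and $a<1/e$, then $f(e|\beta|)<a-1/e<0$. Meanwhile $f\to f_0$ uniformly on $r\ge g/4$ as $\beta\to0$. Consider two masses.

- For $M=0.9\,ag$ we have $f_0>0.04a$ everywhere, so $r_h<g/4$. At $\beta=0$, $N(g/2)=7ag/15>0$ and $N(2g)=-2ag/15<0$. For small $|\beta|$, therefore, $N$ changes sign three times in the exterior.
- For $M=2ag$ we have $f_0(g/4)>0>f_0(g)$. A small nonzero charge makes $f\to+\infty$ at the origin, so $f$ changes sign four times.

These sign conditions persist under small changes of all the parameters.

**Result 2.** *A BH has at most three exterior circular photon orbits. It has exactly one, a nondegenerate maximum of $V$, in each of these cases:*

1. *$r_h^3\ge2g^3$, and in particular whenever condition (4) holds;*
2. *$\beta\le0$ and $\alpha\le0.56$.*

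*BHs with three photon orbits, and BHs with four horizons, exist with $\beta>0$ for every $\alpha$. They exist with $\beta<0$ for every $\alpha>1-1/e\simeq0.632$.*

In the three-orbit examples the middle orbit is stable and lies between two barriers.

### 3.3 Instability of the Photon Orbit

The analysis of highly charged BHs needs a quantitative form of $DN(r_s)>0$. Assume $\beta\ge0$ and condition (4), and put $C=Z(r_s)/(2r_s)$, $\sigma=\beta/r_s$ and $k=r/r_s$.

Let $\tilde f$ be the function (1) with $g=0$, the same $a$ and $\beta$, and $\tilde Q^2=Cr_s^2$. Choose its mass so that $\tilde N(r_s)=0$. Explicitly,

$$k^2\tilde f=ak\left(k-\tfrac23\right)+C\left(1-\tfrac43k\right)+\sigma k\left(\ln k+\tfrac13\right).\tag{10}$$

On $[r_h,r_s]$, Result 1 and Eq. (8) give $Z\ge2\tilde Q^2/r$. Hence $D(N-\tilde N)\le0$ there, so $N\ge\tilde N$ and $D(V-\tilde V)\le0$. At $r_s$,

$$3(F-\tilde F)=DF-D\tilde F=3My(1-y)(3y-2)\ge0 .$$

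It follows that $f\ge\tilde f$ on the whole interval. The right side of Eq. (10) is therefore nonpositive at $k=r_h/r_s$, and we now fix this value of $k$.

By Eq. (2),

$$k\left(\ln k+\tfrac13\right)+b\left(1-\tfrac43k\right)\ge b-e^{-4(1-b)/3},$$

which is positive for $b=0.75$ and for $b=0.55$.

The condition $DN(r_s)>0$ reads $C<a/2+0.75\sigma$. If $k\ge3/4$, it would give $k^2\tilde f\ge a(k^2-\frac43k+\frac12)>0$. So $k<3/4$, and the choice $b=0.55$ yields

$$0\ge a\left(k-\tfrac12\right)^2+\left(C-\tfrac a4-0.55\sigma\right)\left(1-\tfrac43k\right).$$

We conclude that

$$Z(r_s)\le\tfrac12ar_s+1.1\,\beta .\tag{11}$$

Equality holds for the extremal Reissner–Nordström BH.

### 3.4 Shadow Radius and the String Cloud

Consider two BHs that differ only in $\alpha$, with $\delta=\alpha_2-\alpha_1>0$. Then $f_1=f_2+\delta$, so the exterior of the second is contained in that of the first. Evaluating $V_1$ at the maximum of $V_2$ gives $\Omega_1>\Omega_2$.

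At a photon orbit $(r^2f)'=4rf$, so Eq. (5) gives $f<(2a+1)/4$. For $\alpha_2\le1/2$ this implies $f_2<a_2$ at the maximum of $V_2$. At that radius $f_1/a_1=(f_2+\delta)/(a_2+\delta)>f_2/a_2$. Since $R_{\rm sh}^{-2}=\max f/(ar^2)$, we obtain the following.

**Result 3.** *For all $M,g,Q,\beta$, the photon barrier strictly decreases with $\alpha$. The shadow radius strictly increases with $\alpha$ for $\alpha\le1/2$.*

### 3.5 Shadow Radius and Dark Matter

Put $\rho=e|\beta|$. When the photon sphere is unique and nondegenerate, it depends smoothly on $\beta\ne0$. Since $V'(r_s)=0$,

$$\frac{d\Omega^2}{d\beta}=\partial_\beta V\big|_{r_s}=\frac{1}{r_s^3}\ln\frac{r_s}{\rho}.\tag{12}$$

We must compare $r_s$ with $\rho$ without solving for $r_s$. To do so, define two geometries that do not contain $\beta$:

$$f_\pm=f_0\pm\frac1e,\qquad V_\pm=\frac{f_\pm}{r^2},\qquad N_\pm=a_\pm r+\frac{2Q^2}{r}-3My^2,\qquad a_\pm=a\pm\frac1e .\tag{13}$$

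By Eq. (2), $f\le f_+$ for $\beta>0$ and $f\ge f_-$ for $\beta<0$, with equality only at $r=\rho$. Taking the subscript to be the sign of $\beta$, we also have

$$N(\rho)=N_\pm(\rho),\qquad DN(\rho)=DN_\pm(\rho)+\beta/2 .\tag{14}$$

Suppose that $a_\pm>0$ and that $f_\pm$ has a largest zero $h_\pm$. Then $Df_0(h_\pm)\ge0$, where

$$r^2Df_0=2Mry(3y-2)-2Q^2.\tag{15}$$

So $y(h_\pm)\ge2/3$. As in Section 3.2, $N_\pm$ is convex in $\ln r$ beyond $h_\pm$ and has exactly one zero there, which maximizes $V_\pm$.

**Positive $\beta$.** We assume one of the following.

- **(A)** $f_+$ has a zero. For $g=0$ this means $a_+Q^2\le M^2$.
- **(B)** Condition (4) holds and $\alpha\le0.9$. The charge is arbitrary.

In case (A), every $\beta\ge0$ gives a BH with $r_h\ge h_+$. In both cases Result 2 gives a unique photon sphere.

On $r>2^{1/3}g$ the function $N_+$ is strictly convex in $\ln r$. The part of this range where both $N_+>0$ and $DN_+>0$ is therefore a half-line $(\rho_+,\infty)$. If $N_+$ has zeros in this range, $\rho_+$ is the largest one.

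We first show that

$$\rho\ge r_s\quad\Longrightarrow\quad DN_+(\rho)>0.\tag{16}$$

In case (A), $\rho>h_+$ and $N_+(\rho)=N(\rho)\ge0$. Since $N_+<0$ just outside $h_+$, convexity gives the claim. In case (B), let $\bar r=\max(r_s,\rho)$. Equations (8) and (11) give $Z(\bar r)\le\bar r(a/2+1.1/e)$, and hence

$$DN_+(\bar r)=a_+\bar r-Z(\bar r)\ge\bar r\left(\frac a2-\frac{0.1}{e}\right)>0.\tag{17}$$

By Eqs. (14) and (16), $\rho>r_s$ implies $\rho>\rho_+$, and $\rho=r_s$ implies $\rho=\rho_+$. Conversely, if $\rho\ge\rho_+$, then $N(\rho)\ge0$ and $DN(\rho)>0$. Convexity makes $N$ positive beyond $\rho$, so $\rho\ge r_s$. Therefore

$$\operatorname{sgn}(\rho-r_s)=\operatorname{sgn}(\rho-\rho_+).\tag{18}$$

Suppose now that $\beta_+=\rho_+/e$ gives a BH. Then $r_s=\rho_+$, $N_+(\rho_+)=0$ and $\Omega^2=V_+(\rho_+)$. We claim that this is the highest barrier for $\beta\ge0$.

The horizon of this BH lies below $e\beta_+$, where $f$ decreases as $\beta$ grows further. Every larger $\beta$ therefore gives a BH, and $\Omega$ decreases by Eqs. (12) and (18).

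For a BH with $0\le\beta<\beta_+$ we have $r_s>\rho$, and

$$\Omega^2=V(r_s)<V_+(r_s)\le V_+(\rho_+).$$

In case (A) the last step holds because $r_s>h_+$. In case (B), Eq. (17) places $r_s$ on the half-line where $N_+$ increases, and on that half-line $V_+$ is largest at $\rho_+$. This proves the claim, even if some intermediate values of $\beta$ give naked singularities.

**Negative $\beta$.** Let $\alpha\le0.56$, so that $a_->0$, and suppose that $\beta<0$ gives a BH. Then $h_-$ exists and $h_-\ge r_h$. Let $\rho_-$ be the zero of $N_-$ beyond $h_-$. Since it lies in the exterior,

$$\Omega^2\ge V(\rho_-)\ge V_-(\rho_-),$$

and the last inequality is strict unless $\rho=\rho_-$.

If $\rho\ge\rho_-$, then $N(\rho)=N_-(\rho)\ge0$. Hence $\rho\ge r_s$, with equality exactly when $\rho=\rho_-$.

Conversely, let $\rho\ge r_s$. Section 3.2 gives $y(\rho)>5/9$ and $DN(\rho)>0$, so $N_-(\rho)\ge0$ and $DN_-(\rho)>0$ by Eq. (14). By Eq. (8), $DN_-/r$ stays positive beyond $\rho$, and thus $\rho\ge\rho_-$. So Eq. (18) also holds with $\rho_-$ in place of $\rho_+$.

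We collect these conclusions in terms of

$$\beta_\pm=\pm\frac{\rho_\pm}{e},\qquad R_\pm=\rho_\pm\sqrt{\frac{1-\alpha}{f_\pm(\rho_\pm)}}.\tag{19}$$

**Result 4.** *Fix $M,g,Q,\alpha$, and consider the values of $\beta$ that give a BH.*

1. *Under (A) or (B), $dR_{\rm sh}/d\beta$ has the sign of $\beta-\beta_+$ for all $\beta>0$. If $\beta_+$ gives a BH, which is automatic under (A), then $R_{\rm sh}\ge R_+$ for all $\beta\ge0$, with equality exactly at $\beta_+$.*
2. *For $\alpha\le0.56$ and any $g$ and $Q$, $dR_{\rm sh}/d\beta$ has the sign of $\beta_--\beta$ for all $\beta<0$. Moreover $R_{\rm sh}\le R_-$ for all $\beta<0$, with equality exactly at $\beta_-$.*

*The photon barrier varies in the opposite direction.*

Whenever $\beta_\pm$ gives a BH, $\rho_\pm$ is the largest root of the polynomial equation

$$(a_\pm r^2+2Q^2)(r^3+g^3)^2=3Mr^7.\tag{20}$$

For $g=0$ this gives

$$\beta_\pm=\pm\frac{3M+\sqrt{9M^2-8a_\pm Q^2}}{2e\,a_\pm}.\tag{21}$$

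If also $Q=0$, then $R_\pm=3\sqrt{3a}\,M\,a_\pm^{-3/2}$. At $\alpha=0$ the upper sign reproduces Jusufi's values $\beta_+=3M/(1+e)$ and $R_+\simeq3.248M$ [9]. The lower sign gives the maximum $R_-\simeq10.34M$, attained at $\beta_-\simeq-1.746M$.

The photon sphere, shadow and QNM tables of [8] use $Q=M$, $\alpha\le0.3$, $g\le0.4M$ and $\beta\ge0.8M$. For these values $N_+$ and $DN_+$ are positive at $r=2M$, so $\beta_+<2M/e<0.74M$. The trend reported there is thus the $\beta>\beta_+$ side of Result 4. Weak dark matter does the opposite: it raises the barrier and shrinks the shadow.

Some hypothesis is needed in part 1. In the three-orbit example with $\beta>0$, the point $r=\beta$ lies in the exterior and $V(\beta)>0.04a/\beta^2$. Hence $R_{\rm sh}<5\beta$, which tends to zero with $\beta$.

## 4 Dynamics of Neutral Particles and Quasi-periodic Oscillations

### 4.1 Specific Energy

A circular timelike orbit has $v^2=Df/(2f)\in(0,1)$ and specific energy $\mathcal E^2=rf^2/N$. Differentiating at fixed $r$ and using $N=rf(1-v^2)$, we find

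$$\partial_\alpha\ln\mathcal E^2=\frac{r(2v^2-1)}{N},\qquad \partial_\beta\ln\mathcal E^2=\frac{(1-4v^2)L+4v^2}{2N}.\tag{22}$$

The opposite effects of $\alpha$ and $\beta$ noted in [8] therefore hold whenever $v^2\le1/4$ and $r\ge|\beta|$. The effect of $\alpha$ reverses at $v^2=1/2$.

### 4.2 Radial Frequency and Stable Orbits

The standard radial epicyclic frequency is given by $\Omega_r^2=\frac12(ff''-2f'^2+3ff'/r)$. For Schwarzschild it equals $M(r-6M)/r^4$. The expression in [8] has an extra factor $-f$, which exchanges stable and unstable orbits.

With $W=D^2F$, $p=D^2F-F$ and $q=DF-D^2F$, we have $2r^4\Omega_r^2=(W-p)p-2(p+q)^2$. Since $W-p=F>0$ in the exterior, an orbit is stable ($\Omega_r^2>0$) exactly when

$$p>0\qquad\text{and}\qquad W>3p+4q+2q^2/p.\tag{23}$$

First let $Q=g=0$ and $\beta>0$, and put $\xi=2M/\beta-L$. Then $W=ar$, $p=\beta\xi$ and $q=\beta$, so Eq. (23) becomes

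$$\xi>0,\qquad a\,e^{2M/\beta}>e^{\xi}\left(3\xi+4+2/\xi\right).$$

These conditions also imply $F>0$, $rDf=p+q>0$ and $2N=2W-3p-q>0$, so the orbit exists.

The right side diverges as $\xi\to0$ and as $\xi\to\infty$, and its derivative is $e^\xi(\xi+1)(3\xi^2+4\xi-2)/\xi^2$. It has a single minimum, $4e^{\xi_0}/\xi_0$, at $\xi_0=(\sqrt{10}-2)/3$. Stable orbits thus exist exactly for

$$\beta<\beta_c=\frac{2M}{\xi_0+\ln\!\left[4/(a\xi_0)\right]}\simeq\frac{2M}{2.722-\ln(1-\alpha)}.\tag{24}$$

Next let $|Q|\le M$, $g\le M/2$ and $\beta\ge5M/4$, and set $M=1$. Then $1-y\le1/(8r^3)$, and

$$N(5/3)\le\tfrac53+\tfrac65+\tfrac58\left(3\ln\tfrac43-1\right)-3(0.973)^2<0.$$

By Result 2, $r_s$ is the largest zero of $N$. Every circular timelike orbit therefore has $r>r_s>5/3$. From Eq. (3),

$$p=2y+18y(1-y)(2y-1)-\beta L,\qquad q=\beta-\frac{2Q^2}{r}-12y(1-y)(3y-1).$$

For $5/3\le r\le3$ we use $\beta L\le r/e$ to obtain

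$$\begin{aligned}3p+4q-W&=6y-12y(1-y)(6y-1)+4\beta-3\beta L-ar-\frac{9Q^2}{r}\\&\ge11-2.11\,r-\frac9r-\frac{33}{4r^3}.\end{aligned}$$

The last expression is concave and positive at both endpoints, so Eq. (23) fails on this interval.

For $r\ge3$, the condition $p>0$ gives $\beta L<25/12$, so $r<e^{5/3}\beta<5.3\beta$. Equation (23) also implies $W>8q$. Since $W\le r+1/r+9/(4r^3)$ and $q\ge\beta-2/r-3/r^3$, stability would require

$$8\beta<r+\frac{17}{r}+\frac{27}{r^3}.$$

The right side is convex. It equals $29/3$ at $r=3$ and is below $5.3\beta+2.7$ at $r=5.3\beta$. Both values are less than $8\beta$, a contradiction.

**Result 5.** *For $Q=g=0$ and $\beta>0$, the stable circular orbits fill one bounded interval of radii if $\beta<\beta_c$, and there are none otherwise. For any $\alpha$, $|Q|\le M$ and $g\le M/2$, a BH with $\beta\ge5M/4$ has no stable circular orbit.*

A merger of the innermost and outermost stable orbits was seen numerically for Schwarzschild–de Sitter BHs in PFDM [17]. Equation (24) gives its exact location without a cosmological constant.

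For $Q=g=0$ we have $\beta_c<0.74M<\beta_+$. In that case, every positive $\beta$ at which dark matter lowers the photon barrier is too large to allow stable geodesic orbits, and hence epicyclic oscillations.

## 5 Scalar Perturbations and Quasinormal Modes

### 5.1 Wave Potentials

Put $\Lambda=\ell(\ell+1)$. A test Maxwell field has the potential $\Lambda V$, so Results 3 and 4 govern its barrier for every $\ell\ge1$. A massless scalar field has

$$V_{\rm s}=\frac{f(\Lambda+Df)}{r^2},\qquad r^3\partial_\beta V_{\rm s}=(L-1)(\Lambda+Df-f)+f .\tag{25}$$

Its peak is positive, because $f$ and $Df$ are positive just outside the horizon. Since $Df$ does not contain $\alpha$, the comparison in Section 3.4 shows that the peak falls as $\alpha$ grows.

Suppose that $\beta>0$ and $r_h\ge e\beta$, so that $L\ge1$ in the exterior. From $Df=Df_0+\beta(1-L)/r$ we get $Df_0(r_h)\ge0$. Equation (15) then shows that $f_0$ increases to $a$ throughout the exterior. By Eq. (2),

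$$f-Df=f_0-Df_0+\frac{\beta}{r}(2L-1)\le1+2e^{-3/2}<2 .$$

Thus $\partial_\beta V_{\rm s}>0$ in the exterior for $\ell\ge1$. On $r\ge e\beta$, lowering $\beta$ lowers $f$ and moves the horizon outward. The hypothesis therefore holds for all smaller positive $\beta$, and the exterior grows with $\beta$. So the peak increases.

For $Q=g=0$ and $\beta>0$, use $f$ and $\sigma=\beta/r$ as variables in place of $r$ and $\beta$. Then $2M/r=a-f-\sigma\ln\sigma$, and

$$4M^2V_{\rm s}=(a-f-\sigma\ln\sigma)^2\,f\,(\Lambda+a+\sigma-f).$$

This is a product of concave functions, so it is log-concave where they are all positive. Each set $\{V_{\rm s}>c\}$ with $c>0$ in this region is convex. Its image under the continuous function $\beta=\sigma r$ is an interval, and this image is the set of $\beta$ whose peak exceeds $c$.

**Result 6.** *The scalar peak strictly decreases with $\alpha$ for all parameters and all $\ell$. For $\ell\ge1$ it strictly increases with $\beta>0$ as long as $r_h\ge e\beta$, and in particular on $0<\beta\le h_+/e$ under (A). For $Q=g=0$ and any $\ell$, once it has begun to fall with $\beta>0$ it never rises again.*

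### 5.2 Connection between Shadow and QNMs

For a single barrier, the leading eikonal frequencies of a test field are [4]

$$\omega=\Omega\left[\ell-i\left(n+\tfrac12\right)\zeta\right],\qquad \zeta^2=\left(f-\tfrac12r^2f''\right)_{r_s}=\frac{DN(r_s)}{r_s}.$$

By Result 4, two values of $\beta$ on opposite sides of a turning point can share the same shadow and the same $\operatorname{Re}\omega$. We now show that the damping separates them.

At the photon sphere $DF=3F=3\Omega^2r^3$. Solving for $\beta$ and inserting the result in Eq. (7), we find at $r=r_s$

$$\beta=3\Omega^2r^3-ar+\frac{Q^2}{r}+6My(1-y),\tag{26}$$

$$\zeta^2=\frac92\Omega^2r^2-\frac a2-\frac{Q^2}{2r^2}-\frac{9My(1-y)(2y-1)}{r}.\tag{27}$$

Furthermore,

$$D\left[\frac{y(1-y)(2y-1)}{r}\right]=-\frac{2y(1-y)(9y^2-8y+1)}{r}\le0\qquad\text{for }y\ge\tfrac79 .$$

At fixed $\Omega$, the right side of Eq. (27) is therefore strictly increasing in $r$ on the range allowed by Result 1. So $\Omega$ and $\zeta$ determine $r_s$, and Eq. (26) then gives $\beta$.

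**Result 7.** *Fix $M,g,Q,\alpha$ satisfying condition (4). Distinct values of $\beta$, of either sign, that give BHs have distinct complex eikonal frequencies. For $\beta\ge0$, Eq. (11) gives the damping bound $\zeta^2\ge\frac12(1-\alpha)+\frac{2\beta}{5r_s}$.*

For $g=0$ the inversion is explicit:

$$r_s^2=\frac{2\zeta^2+a+\sqrt{(2\zeta^2+a)^2+36\Omega^2Q^2}}{18\Omega^2}.\tag{28}$$

As a check, [8] lists $M\omega=0.363531-0.189521i$ for $\ell=1$, $n=0$, $\alpha=0.1$, $Q=\beta=M$ and $g=0.1M$. Neglecting $g$, Eqs. (28) and (26) return $r_s\simeq1.696M$ and $\beta\simeq0.998M$.

## 6 Conclusions

In Sections 2 and 3 we showed that the charged Hayward BH with CoS and PFDM has at most four horizons and three exterior photon orbits, and that both limits are reached. The suppression of the photon barrier by $\alpha$ holds for all parameters. Under the conditions of Result 4, the suppression by $\beta$ holds only outside the interval $(\beta_-,\beta_+)$ and is reversed inside it. This extends Jusufi's turning point to charged BHs with a core and a string cloud, and to negative $\beta$, with sharp global bounds on the shadow.

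In Section 4 we found that sufficiently large positive $\beta$ removes all stable circular orbits. In Section 5 we showed that weak dark matter also raises the scalar barrier, and that the eikonal damping rate removes the degeneracy of the shadow in $\beta$.

Several questions remain open. For $\beta<0$, we have located the onset of multiple photon orbits only between $\alpha=0.56$ and $\alpha=1-1/e$. We have not proved that the scalar peak at finite $\ell$ reverses only once when $Q$ or $g$ is nonzero. Exact greybody factors and the ringdown of the double-barrier BHs are left for future work.
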